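\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\sP}{\mathcal P}
\newcommand{\bv}{{\bf v}}
\newcommand{\wt}{{\rm wt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spec}{Spec}

\begin{document}

\begin{center}
{\LARGE Donaldson--Thomas invariants of the conifold

\vspace{0.1in}

and the Poincar\'e--Hopf theorem}

\vspace{0.2in}

Claude. Autonomous unpublished manuscript
\end{center}

\vspace{0.15in}

\thispagestyle{empty}

{\small
\begin{center} {\sc abstract} \end{center}
{\leftskip=50pt \rightskip=50pt
\noindent Szendr\H oi proved that the non-commutative Donaldson--Thomas
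invariants of the conifold are signed counts of pyramid partitions. This paper
gives a short proof. The sign is found by writing down a nowhere vanishing
vector field on a Milnor fibre. Neither the tangent spaces of the moduli spaces
nor the monodromy of the Milnor fibre is needed. The same argument shows that,
for every quiver whose superpotential has degree one in some integer grading,
the invariants are ordinary Euler characteristics up to an explicit sign.
\par}}

\section*{Introduction}

The subject of this paper is the partition function $Z_A$ which counts framed
cyclic modules over the non-commutative resolution $A$ of the conifold, each
module being weighted by the Behrend function of its moduli space. The main
theorem of Szendr\H oi~\cite[Theorem 2.7.1]{sz} evaluates it as
\begin{equation}\label{eq_main}
Z_A(q_0,q_1)=\sum_{\pi\in\sP} q_0^{\wt_0(\pi)}(-q_1)^{\wt_1(\pi)},
\end{equation}
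a sum over pyramid partitions, or equivalently over square dimer
configurations with prescribed asymptotics.

The difficulty in~(\ref{eq_main}) lies in the sign. In~\cite{sz} it is obtained
from the localization theorem of Behrend--Fantechi~\cite{bf}, which requires a
torus preserving the superpotential. One has to classify the fixed points of
this torus, show that their tangent spaces contain no invariant vector, and find
the parity of the dimension of these spaces. Mozgovoy--Reineke~\cite{mr} and
Davison~\cite{da} follow the same plan for consistent brane tilings, using
homological algebra for the parity. The function $Z_A$ can also be reached by
wall crossing~\cite{nn} or through its motivic refinement~\cite{mmns}.

I use instead a $\C^*$-action which scales the superpotential with weight one.
The effect of such actions on the Behrend function has been studied
in~\cite{jt, mt}. The closest work is that of Jiang~\cite[Corollary 2.2 and
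Proposition 5.1]{jiang}, who observes that at a fixed critical point the
monodromy is trivial, so that the Milnor fibre has Euler characteristic zero by
A'Campo's theorem on Lefschetz numbers~\cite{ac}. He recovers in this way the
sign at monomial ideals of $\C[x,y,z]$. Thus the statement of
Lemma~\ref{lem_key} below, and the idea of reading off a sign from it, are
in~\cite{jiang}. On that route the work is done by A'Campo's theorem, which was
proved by resolution of singularities. The contribution of this paper is a
direct proof: rotate each coordinate of the radial vector field by $\pm45^\circ$
according to its weight, and project to the Milnor fibre. The result has no
zeros and points outwards.

Section~1 proves this lemma and deduces the sign rule for a general graded
superpotential. The tools are Behrend's Milnor fibre formula, curve selection,
the \L ojasiewicz inequality and the Poincar\'e--Hopf theorem; only definitions
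are taken from~\cite{sz}. Section~2 turns to the conifold, and the proof
of~(\ref{eq_main}) is complete in~\S\ref{sec_main}. The dimer and product forms
of the answer are derived in~\S\ref{sec_dim}--\S\ref{sec_prod} by known
combinatorial arguments, included for completeness. Section~3 comments on the
scope of the method.

\section{Superpotentials of degree one}

\subsection{The invariants}\label{sec_def}

Let $Q$ be a finite quiver with vertices $V$, arrows $E$, and head and tail maps
$h,t$. Let $W$ be a superpotential, a finite linear combination of cycles, and
let $A$ be the quotient of the path algebra by the cyclic derivatives
$\partial_eW$. Fix $k\in V$, and let $P_k$ be the left $A$-module spanned by the
paths starting at~$k$. For $\bv\in\N^V$, put $U_i=\C^{v_i}$ and
\[ S=\prod_{e\in E}\Hom(U_{t(e)},U_{h(e)})\times U_k,\qquad
G=\prod_{i\in V}\GL(U_i).\]
Let $S^0\subset S$ be the open set of those $((\phi_e),m)$ for which $m$
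generates $\bigoplus U_i$, and let $X\subset S^0$ be the subscheme on which all
$\partial_eW(\phi)$ vanish. The polynomial $w=\Tr W(\phi)$ satisfies
$dw=\sum_e\Tr(d\phi_e\,\partial_eW(\phi))$, so $X$ is its critical scheme
in~$S^0$.

The moduli space of framed cyclic modules is the quasi-projective
quotient~\cite{king} $\M_{k,\bv}=X/G$. Its points are the submodules
$I\subset P_k$ such that $P_k/I$ has dimension vector~$\bv$. The map
$X\to\M_{k,\bv}$ is a principal $G$-bundle. Indeed, $X$ is covered by the
invariant open sets on which a given list of paths carries $m$ to bases of
the~$U_i$, and each of these is the product of $G$ with the locus where the
bases are the standard ones.

Every scheme $Y$ of finite type over $\C$ has a canonical constructible function
$\nu_Y$, its Behrend function. The invariants to be computed are
\[ D_{k,\bv}=\sum_{n\in\Z}n\,\chi\big(\nu_{\M_{k,\bv}}^{-1}(n)\big).\]
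Two properties of $\nu$ will be used; see~\cite[\S1.2]{be}, and also~\cite{pp}
for the second.
\begin{itemize}
\item[(B1)] If $p\colon Y\to Y'$ is smooth of relative dimension $d$, then
$\nu_Y=(-1)^dp^*\nu_{Y'}$. In particular, $\nu_Y$ is invariant under
automorphisms.
\item[(B2)] If $Y$ is the critical scheme of a polynomial $f$ on an open subset
of $\C^n$, then $\nu_Y(P)=(-1)^n(1-\chi(F))$, where
\[F=\{z: |z-P|\le\varepsilon,\ f(z)=f(P)+\delta\},\qquad
0<\delta\ll\varepsilon\ll1,\]
is the Milnor fibre of $f$ at $P$.
\end{itemize}
Recall also that an invariant constructible set for a torus action has the same
Euler characteristic as its fixed locus.

\subsection{A vector field on the Milnor fibre}

I need three classical facts.
\begin{itemize}
\item {\em Curve selection}~\cite[Lemma 3.1]{mi1}. If $0$ lies in the closure of
a real semialgebraic set, there is a real analytic arc $z(s)$ with $z(0)=0$
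which lies in the set for small $s>0$.
\item {\em The \L ojasiewicz inequality}~\cite[Proposition 6.8]{bm}, applied to
$|f|^2$. If $f$ is a polynomial on $\C^n$ with $f(0)=0$, there is an integer
$N>1$ such that $|df|\ge|f|^{1-1/N}$ near~$0$.
\item {\em The Poincar\'e--Hopf theorem}~\cite[\S6]{mi2}. A compact manifold
carrying a vector field which has no zeros and points outwards along the
boundary has Euler characteristic zero.
\end{itemize}

\begin{lemma}\label{lem_key}
Let $\C^*$ act diagonally on $\C^n$ with arbitrary integer weights
$\kappa_1,\dots,\kappa_n$. Let $f$ be a polynomial with $f(t\cdot z)=tf(z)$ and
$df_0=0$. Then the Milnor fibre $F$ of $f$ at $0$ has $\chi(F)=0$.
\end{lemma}

\begin{proof}
We have $f(0)=0$, and $df_z(\xi(z))=f(z)$ for $\xi(z)=(\kappa_jz_j)_j$. So
wherever $f(z)\ne0$, the level set of $f$ is smooth, with tangent hyperplane
$K_z=\ker df_z$. Use the standard Hermitian product, and define
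\[ \eta(z)=\big((1+i\sigma_j)z_j\big)_j,\qquad
\sigma_j=\begin{cases}+1&\text{if }\kappa_j\le0,\\
-1&\text{if }\kappa_j\ge1.\end{cases}\]
With $N$ as in the \L ojasiewicz inequality, I claim that for all $z$ near $0$
with $f(z)\neq0$,
\begin{itemize}
\item[(a)] $\eta(z)$ is not orthogonal to $K_z$;
\item[(b)] if $|f(z)|\le|z|^{N+1}$, then the distance $|df_z(z)|/|df_z|$ from
$z$ to $K_z$ is less than $|z|/2$.
\end{itemize}
Otherwise, by curve selection, one of the two statements fails along an arc
$z(s)=cs^l+\cdots$, with $c\ne0$ and $l\ge1$, on which $g(s)=f(z(s))$ is nonzero
for $s>0$. Let $r$ be the order of vanishing of~$g$. Since $df_0=0$, we have
$r>l$.

Suppose (a) fails along the arc. The vector
\[ sz'-\frac{sg'}{g}\,\xi(z)=\big((l-r\kappa_j)c_j\big)_j\,s^l+\cdots\]
is killed by $df_z$, so it is orthogonal to $\eta(z)$. The coefficient of
$s^{2l}$ in the Hermitian product gives
\[ \sum_j(1+i\sigma_j)(l-r\kappa_j)\,|c_j|^2=0.\]
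But $r>l>0$ implies $\sigma_j(l-r\kappa_j)>0$ for every $j$. So the left hand
side has positive imaginary part, a contradiction.

Suppose (b) fails along the arc. Then $r\ge(N+1)l$. On the other hand
$sz'=lz+o(|z|)$, so for small $s$,
\[ |sg'|=|df_z(sz')|\ge\tfrac13|z|\,|df_z|\ge\tfrac13|z|\,|g|^{1-1/N}.\]
Comparing orders gives $r\le l+r-r/N$, that is $r\le Nl$. This contradiction
proves the claim.

Now take $\varepsilon$ small and $\delta\le\varepsilon^{N+1}$ in the definition
of~$F$. Write $u=u^\top+u^\perp$ for the components of a vector along $K_z$ and
orthogonal to it. By~(a), the vector field $\eta^\top$ on $F$ has no zeros.
Where $|z|=\varepsilon$, (b) gives $|z^\perp|<|z|/2$. Hence $z^\top\ne0$, so $F$
is a compact manifold with boundary. Since $\re\langle\eta,z\rangle=|z|^2$ and
$|\eta|=\sqrt2\,|z|$, on the boundary we have
\[ \re\langle\eta^\top,z\rangle
=\re\langle\eta,z\rangle-\re\langle\eta,z^\perp\rangle
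\ge\big(1-\tfrac{\sqrt2}{2}\big)|z|^2>0.\]
Thus $\eta^\top$ points outwards, and $\chi(F)=0$ by Poincar\'e--Hopf.
\end{proof}

\subsection{The sign rule}

\begin{theorem}\label{thm_sign}
Suppose that the arrows can be given integer degrees $d_e$ so that every cycle
in $W$ has total degree one. Then
\[ D_{k,\bv}=(-1)^{\dim S-\dim G}\,\chi(\M_{k,\bv}).\]
\end{theorem}

\begin{proof}
Write $\M=\M_{k,\bv}$. The relations are homogeneous, so the rescaling
$\phi_e\mapsto t^{d_e}\phi_e$ defines a $\C^*$-action on~$\M$. Its fixed points
are the graded submodules $I\subset P_k$.

Given such an $I$, choose homogeneous bases of $P_k/I$ at all vertices. This
lifts $I$ to a point $P\in X$. Define a diagonal $\C^*$-action on $S$ by giving
the matrix entry of $\phi_e$ from the basis vector $u$ to the basis vector $u'$
the weight
\[ d_e+\deg u-\deg u',\]
and the coordinates of $m$ weight zero. All nonzero coordinates of $P$ have
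weight zero, so $P$ is fixed. In a monomial of $w=\Tr W(\phi)$ the degrees of
the basis vectors cancel, so $w$ has weight one. Hence Lemma~\ref{lem_key}
applies to $f(z)=w(P+z)$, and (B2) and (B1) give
\[ \nu_X(P)=(-1)^{\dim S},\qquad \nu_\M(I)=(-1)^{\dim S-\dim G}.\]
The level sets of $\nu_\M$ are invariant, and can be replaced by their fixed
loci in the definition of $D_{k,\bv}$. Since $\chi(\M^{\C^*})=\chi(\M)$, the
theorem follows.
\end{proof}

\section{The conifold}

\subsection{The algebra and the pyramid}\label{sec_pyr}

From now on $V=\{0,1\}$ and $k=0$, the arrows are $a_1,a_2\colon0\to1$ and
$b_1,b_2\colon1\to0$, and
\[ W=a_1b_1a_2b_2-a_1b_2a_2b_1,\qquad
Z_A(q_0,q_1)=\sum_\bv D_{0,\bv}\,q_0^{v_0}q_1^{v_1}.\]

The {\em pyramid} has layers $\ell=0,1,2,\dots$, numbered from the top. Layer
$\ell$ has one stone, of colour $\ell\bmod2$, over each $(x,y)\in\Z^2$ with
\begin{equation}\label{eq_stones}
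|x|\le\lceil\ell/2\rceil,\quad |y|\le\lfloor\ell/2\rfloor,\quad
(x,y)\equiv(\lceil\ell/2\rceil,\lfloor\ell/2\rfloor)\pmod2.
\end{equation}
This stone rests on the two stones of the next layer over $(x\pm1,y)$ if $\ell$
is even, and over $(x,y\pm1)$ if $\ell$ is odd. A {\em pyramid partition} is a
finite set $\pi$ of stones which, together with any stone, contains those
resting on it. Let $\sP$ be the set of pyramid partitions, and $\wt_i(\pi)$ the
number of stones of colour $i$ in~$\pi$.

The relations of $A$ are $a_1b_ia_2=a_2b_ia_1$ and $b_1a_ib_2=b_2a_ib_1$. They
say exactly that in a path, the letters $a$ may be permuted among themselves,
and so may the letters~$b$. So $P_0$ has a basis indexed by the multiplicities
$(\alpha_1,\alpha_2,\beta_1,\beta_2)\in\N^4$ of $a_1,a_2,b_1,b_2$, subject to
$\alpha_1+\alpha_2-\beta_1-\beta_2\in\{0,1\}$. The formulae
\[ x=\alpha_1-\alpha_2,\qquad y=\beta_1-\beta_2,\qquad
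\ell=\alpha_1+\alpha_2+\beta_1+\beta_2\]
identify this basis with the set of stones. The two arrows which act
nontrivially on a stone carry it to the two stones on which it rests.

\subsection{The partition function}\label{sec_main}

\begin{theorem}[Szendr\H oi]\label{thm_main}
Formula~{\rm(\ref{eq_main})} holds: $D_{0,\bv}$ is $(-1)^{v_1}$ times the number
of $\pi\in\sP$ with $(\wt_0(\pi),\wt_1(\pi))=\bv$.
\end{theorem}

\begin{proof}
Give $a_1$ degree one and the other arrows degree zero. Since
\[\dim S-\dim G=4v_0v_1+v_0-v_0^2-v_1^2\equiv v_1\pmod 2,\]
Theorem~\ref{thm_sign} gives $D_{0,\bv}=(-1)^{v_1}\chi(\M_{0,\bv})$.

As in~\cite[\S2]{mr}, compute this Euler characteristic with the full torus
$(\C^*)^4$ rescaling the arrows. The fixed points are the $\Z^4$-graded
submodules of~$P_0$. Distinct stones have distinct degrees, so such a submodule
is spanned by stones. A cofinite set of stones spans a submodule precisely when
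its complement is a pyramid partition.
\end{proof}

\subsection{Dimer configurations}\label{sec_dim}

The translation to dimers is the usual one by height
functions~\cite{th},~\cite[\S5]{mr}. Orient the edges of the grid $\Z^2$ so that
arrows leave $(x,y)$ horizontally if $x+y$ is even, and vertically if $x+y$ is
odd. Every unit square becomes an oriented cycle. A dimer configuration on the
dual square lattice is the same as a set of arrows containing exactly one side
of each unit square.

By~(\ref{eq_stones}), the stones over $u\in\Z^2$ occupy the layers
$h_0(u)+4\N$ for some $h_0(u)$. For $\pi\in\sP$, let $h_\pi(u)$ be the first
layer with a stone over $u$ outside~$\pi$; thus $h_\emptyset=h_0$. The
complement of $\pi$ is closed under following arrows. Going round a square, it
therefore contains all stones over $u$ from layer $h_\pi(u)$ on, and for an
arrow $u\to u'$ we have $h_\pi(u)-3\le h_\pi(u')\le h_\pi(u)+1$. Since
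$h_\pi(u')\equiv h_\pi(u)+1\pmod4$, along each arrow $h_\pi$ either rises by $1$
or drops by~$3$. It drops exactly once round each square, so the arrows along
which it drops form a dimer configuration~$\F_\pi$. The configuration
$\F_\emptyset$ is the ``length one empty room'' of~\cite{sz}.

\begin{proposition}
The map $\pi\mapsto\F_\pi$ is a bijection from $\sP$ to the set of dimer
configurations which differ from $\F_\emptyset$ in finitely many edges.
\end{proposition}

\begin{proof}
Each $\F_\pi$ is of this kind, since $h_\pi=h_0$ off a finite set. Conversely,
let $\F$ be such a configuration. The increments $-3$ on $\F$ and $+1$ elsewhere
sum to zero round each square, so they are the increments of a function $h$
on~$\Z^2$. The difference $h-h_0$ is constant outside a large square, and we fix
$h$ by making this constant zero. Then $h\equiv h_0\pmod4$, and $\F_\pi=\F$ if
and only if $h_\pi=h$.

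A stone is the top one in its column exactly when one of the inequalities
in~(\ref{eq_stones}) is an equality, and every such stone rests on another such
stone. So from any $u$ there is an infinite oriented path $u=u_0,u_1,\dots$ with
$h_0(u_n)=h_0(u)+n$. For large $n$ this gives $h_0(u)+n=h(u_n)\le h(u)+n$, so
$h\ge h_0$. The stones over each $u$ in layers $\ell<h(u)$ now form a pyramid
partition, because $h$ rises by at most one along an arrow. It is the unique
$\pi$ with $h_\pi=h$.
\end{proof}

\subsection{The infinite product}\label{sec_prod}

Let $M(q)=\prod_{k\ge1}(1-q^k)^{-k}$. The following formula is due to
Young~\cite{yo1}, and the slicing argument is that of~\cite{yo2}; see
also~\cite{bcc}.

\begin{theorem}[Young]
\[Z_A=M(-q_0q_1)^2\prod_{k\ge1}\big(1+q_0^k(-q_1)^{k-1}\big)^k
\big(1+q_0^k(-q_1)^{k+1}\big)^k.\]
\end{theorem}

\begin{proof}
The stones with $x+y=n$ have colour $n\bmod 2$, and are given by
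$\alpha_1-\beta_2=\lceil n/2\rceil$, $\beta_1-\alpha_2=\lfloor n/2\rfloor$.
Identify this slice with $\N^2$ using $(i,j)=(\beta_2,\alpha_2)$ for $n\ge0$,
and $(i,j)=(\alpha_1,\beta_1)$ for $n\le0$. An arrow leading away from slice $0$
preserves $(i,j)$. For $n\ge0$, the arrow from slice $n+1$ to slice $n$ adds one
to $i$ if $n$ is even, and to $j$ if $n$ is odd. From slice $-n-1$ to slice $-n$
it is the other way round. Paths of length two add one to $i$, or to $j$, within
any slice.

A pyramid partition is therefore the same as a sequence of Young diagrams
\[\cdots\subset\lambda^{-1}\subset\lambda^0\supset\lambda^1\supset\cdots,\]
almost all empty, in which $\lambda^n/\lambda^{n+1}$ is a horizontal strip for
even $n\geq 0$ and a vertical strip for odd $n$, while
$\lambda^{-n}/\lambda^{-n-1}$ is a strip of the opposite type. Put $t_n=q_0$ for
$n$ even and $t_n=-q_1$ for $n$ odd. The term of $\pi$ in~(\ref{eq_main}) is the
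product of $\rho_n=t_0\cdots t_n$ for each box of $\lambda^n/\lambda^{n+1}$, and
$\tau_m=t_1\cdots t_m$ for each box of $\lambda^{-m}/\lambda^{-m-1}$, over all
$m,n\ge0$.

For fixed $\lambda^0=\lambda$, the sum over the right half of the sequence is
the Schur function $s_\lambda$, specialized so that the power sum $p_r$ receives
$\rho_n^r$ from each horizontal step and $-(-\rho_n)^r$ from each vertical
step~\cite[I.5]{mac}. The same holds for the left half. By the Cauchy identity
$\sum_\lambda s_\lambda\otimes s_\lambda=\exp\sum_r\frac1rp_r\otimes p_r$
of~\cite[I.4]{mac},
\[ Z_A=\prod_{m+n\text{ odd}}(1-\rho_n\tau_m)^{-1}
\prod_{m+n\text{ even}}(1+\rho_n\tau_m).\]
The monomial $\rho_n\tau_m$ equals $(t_0t_1)^k$ for the $2k$ pairs with
$m+n=2k-1$. It equals $t_0^kt_1^{k-1}$ for the $k$ pairs of even numbers with
sum $2k-2$, and $t_0^kt_1^{k+1}$ for the $k$ pairs of odd numbers with sum~$2k$.
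\end{proof}

\section{Generalizations and limitations}

\subsection{Other quivers}

Theorem~\ref{thm_sign} applies whenever some set of arrows meets every cycle of
$W$ exactly once. This covers the Hilbert scheme of points on $\C^3$, and every
brane tiling which has a perfect matching. In particular, the comparison
in~\cite{mr} between Donaldson--Thomas invariants and Euler characteristics
holds for such tilings without any consistency condition. The algebra need not
be Calabi--Yau, and the fixed points need not be isolated.

\subsection{The hypotheses}

The degrees in Theorem~\ref{thm_sign} must be integers. For a single loop $x$
with $W=x^3$, the moduli space in dimension one is $\spec\C[x]/(x^2)$, whose
invariant is~$2$ by~(B2). Also, the proof determines the Behrend function only
at fixed points. It need not take the same value elsewhere, as the Hilbert
scheme of points on $\C^3$ shows~\cite{jks, jiang}.

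\end{document}
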